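\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Multipliers with Schwartz kernels]{Spectral multipliers with Schwartz kernels on Lie groups of polynomial growth}
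\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of Hulanicki's theorem on every noncompact connected Lie group of polynomial growth, for all left invariant Laplacians $L$ outside a closed null set: if $F$ is continuous and $F(L)$ has a Schwartz kernel, then $F$ is a Schwartz function. For the remaining Laplacians this holds away from finitely many points. We also prove the converse for a class of sub-Laplacians which, on certain perfect groups, contains all of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of polynomial growth and let $L$ be a left invariant sub-Laplacian on $G$. For a bounded continuous function $F$ on $\R_+=[0,\infty)$, the operator $F(L)$ is the convolution with a distribution on $G$. Denote by $\Mc(L)$ the algebra of those $F$ for which this distribution is a Schwartz function. A theorem going back to Hulanicki says that $\Sc(\R_+)\subset\Mc(L)$ (see \cite{Hu84} and \cite[Thm.~1.1]{MRT19}).

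Martini, Ricci and Tolomeo \cite{MRT19} raised the converse problem, that is, the validity of the statement
\begin{equation}\tag{A}\label{A}
\Mc(L)=\Sc(\R_+).
\end{equation}
It fails on compact groups, where the spectrum of $L$ is discrete. They proved it when $G$ has a quotient isomorphic to $\R$ or to the plane motion group $SE(2)$, which means that $G$ has a noncompact solvable quotient. On $SE(2)$ they put $L$ in a normal form and recover $F$ from its composition with the lowest eigenvalue of the Mathieu operator. As far as we know, this is the most general result on \eqref{A} so far. It does not apply to the motion groups of $\R^n$ for $n\ge3$, nor to any other perfect group.

For these groups the Mathieu operator has to be replaced by a magnetic sub-Laplacian on a compact group. Its lowest eigenvalue need not be simple, nor smooth as a function of the field strength, and there is no spectral gap with which to control the derivatives of an eigenvector.

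In this paper we consider an arbitrary noncompact $G$. We prove \eqref{A} for all left invariant Laplacians outside a closed set of measure zero (Theorem~\ref{generic}). In particular, $G$ carries a sub-Laplacian satisfying \eqref{A} if and only if it is noncompact. For every Laplacian, the elements of $\Mc(L)$ are Schwartz functions away from a fixed finite set (Theorem~\ref{coercive}). We also prove \eqref{A} for all sub-Laplacians which split on some quotient of $G$ (Theorem~\ref{split}). This contains the theorem of \cite{MRT19}, and gives perfect groups on which every sub-Laplacian satisfies \eqref{A} (Corollary~\ref{large}). Finally, for an arbitrary sub-Laplacian the elements of $\Mc(L)$ are smooth outside a discrete set, where only root singularities can occur (Theorem~\ref{local}). The main step is an estimate for the derivatives of $F$ which needs no spectral gap (Proposition~\ref{estimate}).

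Our results fall short of \eqref{A} for every sub-Laplacian in two respects. We cannot exclude root singularities in general, although Theorem~\ref{local} shows that they require a simultaneous degeneracy of all the eigenvalues which reach the point in question. Moreover, we have no estimates at infinity for sub-Laplacians which are neither split nor coercive in the sense of Definition~\ref{classes}.

\subsection{Notations}

From now on $G$ is a noncompact connected Lie group of polynomial growth, with Lie algebra $\g$. It is unimodular and amenable, and its quotients have polynomial growth (see \cite{Gu73}). Let $\tau$ be the word length defined by a compact symmetric neighbourhood of the identity. The space $\Sc(G)$ consists of the smooth functions $f$ such that $(1+\tau)^NWf\in L^1(G)$ for all $N$ and all left invariant differential operators $W$. The space $\Sc(\R_+)$ consists of the restrictions to $\R_+$ of Schwartz functions on $\R$.

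A \emph{sub-Laplacian} is an operator $L=-\sum_{j=1}^dX_j^2$, where $X_1,\dots,X_d$ generate the Lie algebra $\g$. It is a \emph{Laplacian} if they span $\g$. We identify $L$ with the quadratic form $\sum_jX_j\otimes X_j$ on $\g^*$. The Laplacians then form the open cone $\Cc$ of positive definite forms.

For a unitary representation $\pi$ of $G$ and $f\in L^1(G)$ we put $\pi(f)=\int_Gf(g)\pi(g^{-1})\,dg$. The operator $d\pi(L)$ is essentially self-adjoint on the smooth vectors. If $F$ is continuous and $F(L)$ has kernel $f\in L^1(G)$, then
\begin{equation}\label{transfer}
\pi(f)=F(d\pi(L))
\end{equation}
(see \cite[Prop.~2.1]{LM00} and \cite[Prop.~1.5]{MRT19}).

\subsection{Motion group quotients}

A \emph{motion quotient} of $G$ is a surjective continuous homomorphism $p\colon G\to V\rtimes K$, where $K$ is a compact connected Lie group acting orthogonally on a Euclidean space $V\neq\{0\}$. The group $K$ may be trivial. The next lemma is a variant of \cite[Prop.~2.3]{MRT19}.

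\begin{lemma}
The group $G$ has a motion quotient.
\end{lemma}

\begin{proof}
Let $H$ be a noncompact quotient of $G$ of least dimension. It is not semisimple, since connected amenable semisimple Lie groups are compact. Let $V$ be the closure of the last nontrivial term in the derived series of its radical. This is a connected abelian normal subgroup of positive dimension. Its maximal torus is normal in $H$, hence trivial by minimality, so that $V$ is a vector group. By minimality again, $H/V$ is compact. The extension therefore splits \cite[Ch.~III, Thm.~2.3]{Ho65}.
\end{proof}

Fix a motion quotient $p$. Given $L$, write $dp(X_j)=(v_j,Y_j)\in V\oplus\kg$. An orthogonal change of the system $X_1,\dots,X_d$ does not affect $L$. We can thus assume that, for some $r\le\dim K$,
\begin{equation}\label{normal}
Y_1,\dots,Y_r\text{ are linearly independent, and }Y_j=0\text{ for }j>r.
\end{equation}
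We also choose elements $Z_i\in\g$ which $dp$ maps to an orthonormal basis of $V$, and put $\Delta=-\sum_iZ_i^2$.

\subsection{A family of representations}

Fix a unit vector $\omega\in V$, and let $\Hc=L^2(K)$ for the normalized Haar measure. For $t\in\R$ we define a unitary representation $\pi_t$ of $G$ on $\Hc$ by
$$
\pi_t(g)\psi(h)=e^{it\dual{\omega}{hx}}\psi(hk),\qquad p(g)=(x,k).
$$
Put $D_j=-iY_j$ and $a_j(h)=\dual{\omega}{hv_j}$. On $C^\infty(K)$ we have
$$
d\pi_t(X_j)=i(D_j+ta_j),\qquad d\pi_t(L)=\sum_j(D_j+ta_j)^2,\qquad d\pi_t(\Delta)=t^2.
$$
We denote by $L_t$ the closure of $d\pi_t(L)$.

\begin{lemma}\label{schwartz}
For $F\in\Mc(L)$, the map $B(t)=F(L_t)$ is a Schwartz function from $\R$ to $\Bc(\Hc)$ for the operator norm.
\end{lemma}

\begin{proof}
By \eqref{transfer}, $B(t)=\pi_t(f)$ with $f\in\Sc(G)$. The function $g\mapsto|x|$, where $p(g)=(x,k)$, is continuous, symmetric and subadditive. Hence
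$$
\norm{\partial_t^n\pi_t(g^{-1})}\le|x|^n\le C^n\tau(g)^n.
$$
It follows that $t\mapsto\pi_t(f_1)$ is smooth, and bounded together with all its derivatives, for every $f_1\in\Sc(G)$. We apply this to $f_1=\Delta^Nf$, for which $\pi_t(f_1)=t^{2N}B(t)$.
\end{proof}

\begin{definition}\label{classes}
Assume \eqref{normal} and put $q=\sum_{j>r}a_j^2$.

i) We call $L$ \emph{split} if $p$ can be chosen so that $v_1=\dots=v_r=0$.

ii) We call $L$ \emph{coercive} if $p$ and $\omega$ can be chosen so that $q>0$ on $K$.
\end{definition}

\begin{remark}\label{whencoercive}
If $L$ is a Laplacian, then the $v_j$ with $j>r$ span $V$, so that $q>0$ for all $p$ and $\omega$. The same holds for $L+s\Delta$, where $L$ is any sub-Laplacian and $s>0$.

More generally, let $W$ be the span of the $v_j$ with $j>r$. If $\dim W>\dim K$, then $KW^\perp$ is a null set in $V$, and $q>0$ for $\omega\notin KW^\perp$. Thus $L$ is coercive whenever the $dp(X_j)$ span a space of dimension greater than $2\dim K$.
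\end{remark}

\section{The bottom of the spectrum of $L_t$}

\subsection{Analytic eigenvalues}

The $Y_j$ generate $\kg$. By H\"ormander's theorem \cite{Ho67} there is $\sigma>0$ such that
\begin{equation}\label{subelliptic}
\norm{\psi}_{H^\sigma(K)}^2\le C\Big(\sum_j\norm{D_j\psi}^2+\norm{\psi}^2\Big).
\end{equation}
Hence $L_0$ has compact resolvent. Let $\Dc$ be its domain, with the graph norm. Since $\sum_j\norm{D_j\psi}^2\le\norm{L_0\psi}\norm\psi$, each $D_j$ has relative bound zero with respect to $L_0$. The operators $L_z=\sum_j(D_j+za_j)^2$, $z\in\C$, with domain $\Dc$, therefore form a self-adjoint holomorphic family of type (A) in the sense of Kato.

By Rellich's theorem \cite[Ch.~VII, Thm.~3.9]{Ka76} there are real analytic maps $\mu_k\colon\R\to\R_+$ and $\psi_k\colon\R\to\Hc$ such that, for each $t$, the $\psi_k(t)$ form an orthonormal basis of $\Hc$ and $L_t\psi_k(t)=\mu_k(t)\psi_k(t)$.

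Let $A\ge1$ be an upper bound for $\sum_ja_j^2$. For a unit vector $\psi\in\Dc$ put $Q_z(\psi)=\dual{L_z\psi}{\psi}$. This is a quadratic polynomial in $z$ with real coefficients. For real $t$ we have
$$
Q_t(\psi)=\sum_j\norm{(D_j+ta_j)\psi}^2,\qquad
\dot Q_t(\psi)=2\operatorname{Re}\sum_j\dual{(D_j+ta_j)\psi}{a_j\psi},
$$
where the dot denotes $\partial_t$. Consequently, for $w\in\C$,
\begin{equation}\label{taylor}
Q_{t+w}(\psi)=Q_t(\psi)+w\dot Q_t(\psi)+w^2\alpha(\psi),\qquad 0\le\alpha(\psi)\le A,
\end{equation}
and
\begin{equation}\label{speed}
|\dot Q_t(\psi)|\le2\sqrt{AQ_t(\psi)},\qquad \mu_k'(t)=\dot Q_t(\psi_k(t)).
\end{equation}

We denote by $\beta(t)=\min_k\mu_k(t)$ the lowest eigenvalue of $L_t$, and by $Z$ the set of points at which $\beta$ is not analytic.

\begin{lemma}\label{beta}
\begin{enumerate}
\item[i)] The function $\beta$ is even, $0<\beta(t)\le At^2$ for $t\ne0$, and $\beta(t)\to\infty$ as $t\to\infty$.
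\item[ii)] The set $Z$ is locally finite. On the closure of each component of $\R\setminus Z$, the function $\beta$ coincides with one of the $\mu_k$.
\item[iii)] Near $0$ we have $\beta(t)=b(t^2)$, where $b$ is analytic, $b(0)=0$ and $b'(0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Complex conjugation intertwines $L_t$ and $L_{-t}$, and $Q_t(1)\le At^2$. A vector in the kernel of $L_t$ is annihilated, as a distribution, by all $d\pi_t(X_j)$, hence by $d\pi_t(\g)$ and by $d\pi_t(\Delta)=t^2$. So the kernel is zero for $t\ne0$, and it consists of the constants for $t=0$. The function $e^{-\lambda}$ belongs to $\Mc(L)$ by Hulanicki's theorem, and Lemma~\ref{schwartz} gives $e^{-\beta(t)}\to0$.

ii) By \eqref{speed} we have $\sqrt{\mu_k(t)}\ge\sqrt{\mu_k(0)}-\sqrt A\,|t|$. On a bounded interval $\beta$ is therefore the minimum of finitely many $\mu_k$. Any two of these are either identical or equal at only finitely many points of the interval.

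iii) The eigenvalue $0$ of $L_0$ is simple and isolated. Hence $\beta$ is analytic near $0$, and it has a normalized eigenvector $1+t\chi+O(t^2)$, the expansion being valid in $\Dc$. Thus $\beta(t)=b(t^2)$ with
$$
b'(0)=\sum_j\norm{D_j\chi+a_j}^2.
$$
The left invariant vector field $(v_j,Y_j)$ on $V\rtimes K$ maps the function $\dual{\omega}{x}-i\chi(k)$ to $a_j+D_j\chi$. This function is not constant and these vector fields generate the Lie algebra. Hence $b'(0)>0$.
\end{proof}

In particular $\beta$ is continuous and has a right derivative $\beta'_+$, and by \eqref{speed}
\begin{equation}\label{right}
\beta'_+(t)=\dot Q_t(\psi)\quad\text{for some unit vector }\psi\text{ with }L_t\psi=\beta(t)\psi.
\end{equation}

\begin{definition}
A number $\lambda>0$ is \emph{regular} if $\lambda=\beta(t)$ for some $t>0$ with $\beta'_+(t)>0$. We denote by $E(L)$ the set of positive numbers which are not regular. It depends on the choice of $p$ and $\omega$.
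\end{definition}

\begin{lemma}\label{singular}
For each $\lambda\in E(L)$ there is $t>0$ such that $\beta(t)=\lambda$, $\beta'_+(t)=0$, and either $t\in Z$ or $\beta''(t)=0$. Every bounded subset of $E(L)$ is finite.
\end{lemma}

\begin{proof}
Let $t=\inf\{t'>0\mid\beta(t')>\lambda\}$. Then $t>0$, $\beta(t)=\lambda$ and $\beta'_+(t)\ge0$, hence $\beta'_+(t)=0$. Suppose that $t\notin Z$. Since $t$ is neither a strict local minimum nor a local maximum of $\beta$, we get $\beta''(t)=0$.

If $\lambda$ stays bounded, so does $t$. By Lemma~\ref{beta}, $\lambda$ is then a critical value of one of finitely many analytic functions on a compact interval.
\end{proof}

\subsection{Lower bounds for $\dot Q_t$}

The next lemma deduces monotonicity from asymptotics. The idea is that of Fournais and Helffer \cite{FH07}. We need it for all vectors of almost minimal energy.

\begin{lemma}\label{monotone}
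Let $c>0$, $\theta=\min\{1,c/(2A)\}$ and $\ep=c\theta/12$. Assume that $t>0$ and that $|\beta(u)-cu^2|\le\ep u^2$ for $t\le u\le2t$. Then
$$
\dot Q_t(\psi)\ge ct
$$
for every unit vector $\psi\in\Dc$ with $Q_t(\psi)\le\beta(t)+\ep t^2$. In particular $\beta'_+(t)\ge ct$.
\end{lemma}

\begin{proof}
We use \eqref{taylor} with $w=\theta t$ and obtain
\begin{align*}
\theta t\,\dot Q_t(\psi)&\ge\beta(t+\theta t)-Q_t(\psi)-A\theta^2t^2\\
&\ge\big((c-\ep)(1+\theta)^2-(c+2\ep)-A\theta^2\big)t^2\\
&\ge(2c\theta-6\ep-A\theta^2)t^2\ge c\theta t^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{limit}
We have $\beta(t)/t^2\to\min_Kq$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $\beta(t)\ge t^2\min q$. Let $q$ attain its minimum at $k_0$, and choose a real function $S\in C^\infty(K)$ such that $Y_jS(k_0)=a_j(k_0)$ for $j\le r$. For $\eta\in C^\infty(K)$ of norm $1$,
$$
\lim_{t\to\infty}t^{-2}Q_t(e^{-itS}\eta)=\int_K\Big(\sum_{j\le r}(a_j-Y_jS)^2+q\Big)|\eta|^2.
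$$
The integral tends to $q(k_0)$ when the support of $\eta$ shrinks to $k_0$.
\end{proof}

\section{Regularity of the multipliers}

\subsection{Local behaviour}

For $F\in\Mc(L)$, Lemma~\ref{schwartz} shows that
\begin{equation}\label{composite}
F(\mu_k(t))=\dual{B(t)\psi_k(t)}{\psi_k(t)}\quad\text{is a smooth function of }t.
\end{equation}
For the lowest Mathieu eigenvalue this is the identity used in \cite{MRT19}, and we treat the point $0$ in the same way as there.

\begin{theorem}\label{local}
Let $L$ be any sub-Laplacian on $G$ and let $F\in\Mc(L)$.
\begin{enumerate}
\item[i)] The function $F$ is smooth on $\R_+\setminus E(L)$.
\item[ii)] For each $\lambda\in E(L)$ there is an odd integer $n$, independent of $F$, such that $s\mapsto F(\lambda+s^n)$ is smooth near $0$.
\item[iii)] If $F$ is not smooth near $\lambda$, then some odd integer $m\ge3$ divides the order of every real zero of every function $\mu_k-\lambda$.
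\end{enumerate}
\end{theorem}

\begin{proof}
i) If $\lambda$ is regular, then $\lambda=\mu_k(t)$ with $\mu_k'(t)>0$ for some $k$ and $t$, and \eqref{composite} shows that $F$ is smooth near $\lambda$. Near $t=0$ the function $F(b(t^2))$ is smooth and even, hence a smooth function of $t^2$ by Whitney's theorem \cite{Wh43}. Since $b'(0)>0$, $F$ is smooth up to $0$.

ii) One of the $\mu_k$ vanishes at $0$, and it tends to infinity. So $\mu_k-\lambda$ has a zero of odd order $n$. In a suitable local coordinate $s$ we have $\mu_k-\lambda=s^n$, and we apply \eqref{composite}.

iii) Let $\sum_jc_js^j$ be the Taylor series of $F(\lambda+s^n)$. Suppose first that $c_j=0$ whenever $n\nmid j$. By Borel's theorem, $F(\lambda+s^n)=g(s^n)+h(s)$, where $g$ and $h$ are smooth and $h$ is flat at $0$. Then $x\mapsto h(x^{1/n})$ is smooth, and so is $F$ near $\lambda$.

There is thus a least $j$ with $n\nmid j$ and $c_j\ne0$. Write $j/n=l/m$ in lowest terms, so that $m\ge3$ is odd. For some polynomial $P$,
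$$
|F(\lambda+x)-P(x)|\sim|c_j|\,|x|^{l/m}\qquad(x\to0).
$$
Near a zero of order $n'$ of some $\mu_k-\lambda$ we can write $\mu_k-\lambda=\pm s^{n'}$. By \eqref{composite}, the function $F(\lambda\pm s^{n'})-P(\pm s^{n'})$ is smooth, and its modulus is asymptotic to $|c_j||s|^{n'l/m}$. Hence $n'l/m$ is an integer, and $m$ divides $n'$.
\end{proof}

\subsection{Estimates at infinity}

Formula \eqref{composite} gives no useful bound for large $t$, because the derivatives of $\psi_k$ may be very large where two eigenvalues almost meet. We shall regard $t$ as the spectral parameter and treat all the eigenvalues near $\beta(t)$ together. The argument combines a positivity condition of Mourre type \cite{Mo81} with almost analytic extensions, as in the Helffer--Sj\"ostrand formula \cite{HS89}.

\begin{definition}
Let $0<\kappa\le1$. A point $t\ge1$ is \emph{$\kappa$-transversal} if $\dot Q_t(\psi)\ge\kappa$ for every unit vector $\psi\in\Dc$ with $Q_t(\psi)\le\beta(t)+1$.
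\end{definition}

In the next two statements $t_0$ is $\kappa$-transversal, and we put
$$
\lambda_0=\beta(t_0),\qquad\rho=\frac{\kappa}{8At_0},\qquad
\Omega=\{t+is\mid|t-t_0|<\rho,\ |s|<\rho\}.
$$

\begin{lemma}\label{resolvent}
Let $\lambda$ be real and $|\lambda-\lambda_0|<1/4$. Then $R(z,\lambda)=(L_z-\lambda)^{-1}$ exists for $z\in\Omega\setminus\R$, and
\begin{equation}\label{resbound}
\norm{R(z,\lambda)}\le\frac{2}{\kappa|\operatorname{Im}z|}.
\end{equation}
As a function of $z\in\Omega$ it is meromorphic, with finitely many poles. These are the real points $u\in\Omega$ for which $\lambda$ is an eigenvalue of $L_u$, and they are simple. The residue $\Pi_{u,\lambda}$ at $u$ is a positive operator with range $\ker(L_u-\lambda)$. For every unit vector $\psi_0\in\ker(L_{t_0}-\lambda_0)$,
\begin{equation}\label{residue}
\dual{\Pi_{t_0,\lambda_0}\psi_0}{\psi_0}\ge(2At_0)^{-1}.
\end{equation}
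\end{lemma}

\begin{proof}
Let $|t-t_0|<\rho$ and let $\psi\in\Dc$ be a unit vector. We first show that
\begin{equation}\label{near}
Q_t(\psi)\le\lambda_0+\tfrac12\quad\Longrightarrow\quad\dot Q_t(\psi)\ge\kappa/2.
\end{equation}
The assumption implies $Q_t(\psi)\le2At_0^2$. By \eqref{taylor} and \eqref{speed},
$$
Q_{t_0}(\psi)\le\lambda_0+\tfrac12+2\sqrt2\,At_0\rho+A\rho^2\le\lambda_0+1.
$$
Hence $\dot Q_{t_0}(\psi)\ge\kappa$, and $\dot Q_t(\psi)\ge\kappa-2A\rho\ge\kappa/2$.

Now let $z=t+is\in\Omega$. We claim that $\norm{(L_z-\lambda)\psi}\ge\kappa|s|/2$. Since $\kappa|s|/2<1/8$, we may assume that $\norm{(L_z-\lambda)\psi}\le1/8$. By \eqref{taylor},
$$
\dual{(L_z-\lambda)\psi}{\psi}=Q_t(\psi)-\lambda-s^2\alpha(\psi)+is\,\dot Q_t(\psi).
$$
The real part gives $Q_t(\psi)\le\lambda+\frac18+A\rho^2\le\lambda_0+\frac12$. The imaginary part and \eqref{near} then give the claim. As $L_z^*=L_{\bar z}$, this proves the existence of $R$ and the bound \eqref{resbound}.

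The operators $L_z-\lambda\colon\Dc\to\Hc$ are compact perturbations of $L_0+1$, and depend holomorphically on $z\in\C$. By the analytic Fredholm theorem, $R(\cdot,\lambda)$ is meromorphic on $\C$ with values in $\Bc(\Hc,\Dc)$. By \eqref{resbound}, its poles in $\Omega$ are real and simple.

Write $R(z,\lambda)=(z-u)^{-1}\Pi+R_0+O(z-u)$ near such a pole. The identity $(L_z-\lambda)R(z,\lambda)=I$ gives
$$
(L_u-\lambda)\Pi=0,\qquad\dot L_u\Pi+(L_u-\lambda)R_0=I.
$$
Let $P$ be the orthogonal projection onto $\ker(L_u-\lambda)$. Then $\Pi=P\Pi$ and $P\dot L_uP\,\Pi=P$. By \eqref{near}, $P\dot L_uP$ is positive definite on the range of $P$. Therefore $\Pi=(P\dot L_uP)^{-1}P\ge0$. For $u=t_0$ and $\lambda=\lambda_0$ we have $\norm{P\dot L_uP}\le2\sqrt{A\lambda_0}\le2At_0$ by \eqref{speed}, which gives \eqref{residue}.
\end{proof}

\begin{proposition}\label{estimate}
Let $F\in\Mc(L)$ and $B(t)=F(L_t)$. Then $F$ is smooth near $\lambda_0$, and for every $n\ge0$
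$$
|F^{(n)}(\lambda_0)|\le C_n\Big(\frac{t_0}{\kappa}\Big)^{M_n}
\max_{j\le n+2}\ \sup_{|t-t_0|\le1}\norm{B^{(j)}(t)},
$$
where $C_n$ and $M_n$ depend only on $n$ and $A$.
\end{proposition}

\begin{proof}
Fix a unit vector $\psi_0\in\ker(L_{t_0}-\lambda_0)$. For $\Phi\in C_c^\infty(\Omega\cap\R,\Bc(\Hc))$ and $|\lambda-\lambda_0|<1/4$ put
$$
J_\Phi(\lambda)=\sum_u\dual{\Phi(u)\Pi_{u,\lambda}\psi_0}{\psi_0},
$$
where $u$ runs over the poles of $R(\cdot,\lambda)$ in $\Omega$. We show that $J_\Phi$ is smooth.

Choose $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and $\eta=1$ on $[-\frac12,\frac12]$. Define
$$
\widetilde\Phi(t+is)=\eta(s/\rho)\sum_{j=0}^{n+1}\frac{(is)^j}{j!}\,\Phi^{(j)}(t).
$$
This function extends $\Phi$ and has compact support in $\Omega$. When we apply $\bar\partial=\frac12(\partial_t+i\partial_s)$, the sum telescopes, and $\eta'(s/\rho)$ vanishes for $|s|\le\rho/2$. Hence
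$$
\norm{\bar\partial\widetilde\Phi(t+is)}\le C_n\rho^{-n-2}|s|^{n+1}\norm{\Phi}_{C^{n+2}}.
$$
The poles being simple, we have $\bar\partial R(\cdot,\lambda)=\pi\sum_u\Pi_{u,\lambda}\delta_u$ in the sense of distributions on $\Omega$. It follows that
$$
J_\Phi(\lambda)=-\frac1\pi\int_\Omega
\dual{\bar\partial\widetilde\Phi(z)\,R(z,\lambda)\psi_0}{\psi_0}\,dt\,ds.
$$
Since $\partial_\lambda^jR=j!\,R^{j+1}$, the bound \eqref{resbound} allows us to differentiate $n$ times under the integral sign. As $n$ is arbitrary, $J_\Phi$ is smooth, and
\begin{equation}\label{Jbound}
|J_\Phi^{(j)}(\lambda)|\le C_n\kappa^{-n-1}\rho^{-n-2}\norm{\Phi}_{C^{n+2}},\qquad j\le n.
\end{equation}

Let now $\varphi(t)=\eta((t-t_0)/\rho)$, and put $J_1=J_{\varphi I}$ and $J_2=J_{\varphi B}$. The range of $\Pi_{u,\lambda}$ is $\ker(L_u-\lambda)$, so $B(u)\Pi_{u,\lambda}=F(\lambda)\Pi_{u,\lambda}$. Thus $J_2=FJ_1$ near $\lambda_0$. All the terms in the sum defining $J_1$ are nonnegative, and \eqref{residue} gives
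$$
J_1(\lambda_0)\ge(2At_0)^{-1}.
$$
Hence $F=J_2/J_1$ near $\lambda_0$. The estimate follows from the quotient rule, from \eqref{Jbound}, and from $\norm{\varphi}_{C^{n+2}}\le C_n\rho^{-n-2}$.
\end{proof}

\begin{corollary}\label{infinity}
Assume that, for some $\nu\ge0$, every sufficiently large $t$ is $t^{-\nu}$-transversal. Then $E(L)$ is finite, and every $F\in\Mc(L)$ is rapidly decreasing at infinity together with all its derivatives. If moreover $E(L)=\emptyset$, then \eqref{A} holds.
\end{corollary}

\begin{proof}
Every $\lambda>0$ is of the form $\beta(t)$ with $t\ge\sqrt{\lambda/A}$. If $\lambda$ is large, then $\beta'_+(t)>0$ by \eqref{right}. So $E(L)$ is bounded, and it is finite by Lemma~\ref{singular}. By Proposition~\ref{estimate} and Lemma~\ref{schwartz}, we have $F^{(n)}(\lambda)=O(t^{-2N})=O(\lambda^{-N})$ for all $n$ and $N$. The last assertion follows from Theorem~\ref{local}.
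\end{proof}

\section{The converse of Hulanicki's theorem}

\subsection{Split sub-Laplacians}

\begin{theorem}\label{split}
Every split sub-Laplacian on $G$ satisfies \eqref{A}.
\end{theorem}

\begin{proof}
With $p$ as in Definition~\ref{classes}, we have $L_t=L_0+t^2q$ and
$$
\dot Q_t(\psi)=2t\int_Kq|\psi|^2.
$$
The function $q$ is nonnegative and real analytic. It is not identically zero, since $\beta(t)>0$ for $t\ne0$. Its zero set is therefore a null set. By \eqref{right}, $\beta'_+(t)>0$ for all $t>0$, and $E(L)=\emptyset$.

By the Weierstrass preparation theorem and the compactness of $K$, there is $\gamma>0$ such that the set $\{q<\delta\}$ has measure at most $C\delta^\gamma$ for all $\delta>0$. Let $t\ge1$ and let $\psi\in\Dc$ be a unit vector with $Q_t(\psi)\le\beta(t)+1$. Then $Q_0(\psi)\le2At^2$. By \eqref{subelliptic} and the Sobolev inequality, $\norm{\psi}_{L^m}^2\le Ct^2$ for some fixed $m>2$. H\"older's inequality gives
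$$
\int_{\{q<\delta\}}|\psi|^2\le Ct^2\delta^{\gamma(1-2/m)}.
$$
Take $\delta=t^{-\nu}$, where $\nu\gamma(1-2/m)=3$. For large $t$ the right-hand side is at most $1/2$, so that $\dot Q_t(\psi)\ge t\delta\ge t^{-\nu}$. We conclude by Corollary~\ref{infinity}.
\end{proof}

\begin{corollary}\label{large}
Assume that $G$ has a motion quotient $V\rtimes K$ such that the $K$-module $V$ cannot be generated by $\dim K$ vectors. Then every sub-Laplacian on $G$ satisfies \eqref{A}.
\end{corollary}

\begin{proof}
The vectors $v_1,\dots,v_r$ generate a proper submodule $W$ of $V$. The motion quotient $(V/W)\rtimes K$ shows that $L$ is split.
\end{proof}

\subsection{Laplacians}

\begin{theorem}\label{coercive}
Let $L$ be a Laplacian on $G$, or more generally a coercive sub-Laplacian. There is a finite set $E\subset(0,\infty)$ such that every $F\in\Mc(L)$ is smooth on $\R_+\setminus E$, and rapidly decreasing at infinity together with all its derivatives. In particular,
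$$
\Mc(L)\cap C^\infty(0,\infty)=\Sc(\R_+).
$$
\end{theorem}

\begin{proof}
Choose $p$ and $\omega$ such that $c=\min q>0$. By Lemmas~\ref{limit} and~\ref{monotone}, every sufficiently large $t$ is $1$-transversal. We take $E=E(L)$ and apply Corollary~\ref{infinity} and Theorem~\ref{local}.
\end{proof}

The same proof shows that \eqref{A} holds whenever $q>0$ and $E(L)=\emptyset$. We now show that the second condition is generic. For the rest of this section $p$ and $\omega$ are fixed arbitrarily.

\begin{proposition}\label{pencil}
Let $L$ be any sub-Laplacian on $G$. The set of those $s>0$ for which $E(L+s\Delta)\ne\emptyset$ is either finite or a sequence tending to $0$. For all other $s>0$, the operator $L+s\Delta$ satisfies \eqref{A}.
\end{proposition}

\begin{proof}
The lowest eigenvalue associated with $L+s\Delta$ is $\beta_s(t)=\beta(t)+st^2$, so the set $Z$ does not depend on $s$. Put $h(t)=-\beta'_+(t)/(2t)$ for $t>0$. Then
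$$
(\beta_s)'_+(t)=2t\,(s-h(t)).
$$

Fix $s_0>0$. By Lemma~\ref{beta}, Lemma~\ref{limit} and Remark~\ref{whencoercive}, the function $\beta_{s_0}(t)/t^2$ has positive limits at $0$ and at $\infty$. Lemma~\ref{monotone}, applied to $L+s_0\Delta$, shows that $h<s_0$ outside a compact interval $T\subset(0,\infty)$.

Let $s\ge s_0$ and $E(L+s\Delta)\neq\emptyset$. By Lemma~\ref{singular} there is $t>0$ such that $h(t)=s$, and either $t\in Z$ or $h'(t)=0$. In particular $t\in T$. The set $Z\cap T$ is finite, and on each component of $T\setminus Z$ the function $h$ is the restriction of an analytic function on $(0,\infty)$. There are thus only finitely many such $s\ge s_0$. The last assertion follows since $q>0$ for $L+s\Delta$.
\end{proof}

\begin{theorem}\label{generic}
Let $G$ be a noncompact connected Lie group of polynomial growth. There is a relatively closed subset $\mathcal N$ of $\Cc$, of Lebesgue measure zero, such that $\Mc(L)=\Sc(\R_+)$ for every Laplacian $L\notin\mathcal N$.
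\end{theorem}

\begin{proof}
Let $\mathcal N=\{L\in\Cc\mid E(L)\ne\emptyset\}$. We have seen that \eqref{A} holds outside $\mathcal N$.

We prove that $\mathcal N$ is closed. Write $\beta(t,L)$ to indicate the dependence on $L$. The number $Q_t(\psi)$ is the pairing of the quadratic form $L$ with the positive semidefinite form $X\mapsto\norm{d\pi_t(X)\psi}^2$ on $\g$. Hence, if $(1-\delta)L\le L'\le(1+\delta)L$ as forms on $\g^*$, then
\begin{equation}\label{compare}
(1-\delta)\beta(t,L)\le\beta(t,L')\le(1+\delta)\beta(t,L)\qquad\text{for all }t.
\end{equation}
In particular $\beta$ is continuous on $\R\times\Cc$.

Fix $L\in\Cc\setminus\mathcal N$. We can use the same constant $A$ for all $L'$ near $L$. By \eqref{taylor}, $\beta(t,L')-At^2$ is an infimum of concave functions of $t$, hence concave. Its right derivative is then the supremum of its right difference quotients. So $\beta'_+$ is lower semicontinuous in $(t,L')$.

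The function $\beta(t,L)/t^2$ has positive limits at $0$ and at $\infty$. By \eqref{compare} and Lemma~\ref{monotone}, there is a compact interval $T\subset(0,\infty)$ such that $\beta'_+(t,L')>0$ for all positive $t\notin T$ and all $L'$ near $L$. For these $L'$, the set $E(L')$ is contained in $\beta(T,L')$, hence in a fixed compact interval $\Lambda\subset(0,\infty)$.

Each $\lambda\in\Lambda$ is regular for $L$, say $\lambda=\beta(t,L)$ with $\beta'_+(t,L)>0$. By semicontinuity there is $\ep\in(0,t)$ such that $\beta'_+(\cdot,L')>0$ on $[t-\ep,t+\ep]$ for all $L'$ near $L$. In particular $\beta(t-\ep,L)<\lambda<\beta(t+\ep,L)$. By continuity, a fixed neighbourhood of $\lambda$ consists of regular numbers for all $L'$ near $L$. Finitely many of these neighbourhoods cover $\Lambda$. Thus $E(L')=\emptyset$ for $L'$ near $L$, and $\mathcal N$ is closed in $\Cc$.

A line parallel to $\Delta$ which meets $\Cc$ meets it in an open half-line. By Proposition~\ref{pencil}, it contains at most countably many points of $\mathcal N$. By Fubini's theorem, $\mathcal N$ is a null set.
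\end{proof}

\section{Examples}

\subsubsection*{1. Euclidean motion groups}
Let $G=\R^n\rtimes SO(n)$, $n\ge2$, and let $Y_{1j}$ generate the rotations of the plane spanned by $e_1$ and $e_j$. The sub-Laplacian
$$
L=-(e_1,0)^2-\sum_{j=2}^n(0,Y_{1j})^2
$$
is split, so it satisfies \eqref{A} in every dimension.

For $n=2$ every sub-Laplacian is split. Indeed, $r=1$, and $(v_1,Y_1)$ generates the rotations about some point of the plane, which we may take as origin. Every sub-Laplacian on a group with quotient $\R$ is split as well, with $K$ trivial. Hence Theorem~\ref{split} contains \cite[Thm.~1.2]{MRT19}.

\subsubsection*{2. Perfect groups on which every sub-Laplacian satisfies \eqref{A}}
Let $n\ge3$ and let $SO(n)$ act diagonally on $V=(\R^n)^m$. The group $V\rtimes SO(n)$ is perfect, so it has no nontrivial solvable quotient. A cyclic submodule of $V$ has dimension at most $n^2$. Corollary~\ref{large} therefore applies when $m>n^2(n-1)/2$. It also applies to $N\rtimes SO(n)$, where $N$ is the free nilpotent Lie group of any step over $V$.

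\subsubsection*{3. Screw motions}
Let $G=\R^3\rtimes SO(3)$ and $X_j=(e_j,Y_j)$ for $j=1,2,3$, where $Y_jx=e_j\times x$. Since $[X_1,X_2]=(2e_3,Y_3)$, and cyclically, these elements generate $\g$. Here $\sum_ja_j^2=1$ and $Y_ja_j=0$, and $\sum_ja_jY_j$ is the right invariant vector field of the rotations about $\omega$. By the Peter--Weyl theorem, the eigenvalues of $L_t$ are
$$
l(l+1)+2mt+t^2,\qquad l=0,1,\dots,\quad m=-l,\dots,l.
$$
Thus $\beta(t)=l+(t-l)^2$ for $l\le t\le l+1$. At each positive integer the lowest eigenvalue changes branch and $\beta'_+$ vanishes, so that $E(L)=\{1,2,\dots\}$.

Nevertheless \eqref{A} holds. For $F\in\Mc(L)$, the function $F(t^2)=\dual{B(t)1}{1}$ is an even Schwartz function, and Whitney's theorem applies. So $E(L)$ can be infinite when $L$ is neither split nor coercive, and its points need not be singularities of any multiplier.

\end{document}
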